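\documentclass{amsart}
\usepackage{amssymb, mathrsfs}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{G\^ateaux smooth dual norms and local uniform rotundity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Banach space whose dual norm is G\^ateaux smooth, but
which has no equivalent locally uniformly rotund norm. In fact, no
equivalent norm on it is midpoint locally uniformly rotund (MLUR) or
has the Kadec--Klee property. The construction also gives a scattered
locally compact space $L$ such that $C_0(L)$ admits a strictly convex
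norm but no MLUR norm, which answers a question of Haydon.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A norm on a real Banach space $X$ is \emph{strictly convex} if its
unit sphere contains no non-trivial segment. We shall be concerned
with several stronger properties. The norm is \emph{locally uniformly
rotund} (LUR) if $\norm{x_n-x}\to0$ whenever $\norm{x_n}\to\norm{x}$
and $\norm{x+x_n}\to2\norm{x}$. It is \emph{midpoint locally uniformly
rotund} (MLUR) if $\norm{d_n}\to0$ whenever $\norm{x+d_n}$ and
$\norm{x-d_n}$ both tend to $\norm{x}$. Asking only for weak
convergence in the conclusions, we obtain \emph{weakly LUR} and
\emph{weakly MLUR} norms. Finally, the norm is \emph{Kadec--Klee} if
$\norm{x_n-x}\to0$ whenever $x_n\to x$ weakly and
$\norm{x_n}\to\norm{x}$. An LUR norm is both MLUR and Kadec--Klee. When
we say that a space \emph{admits} a norm of some kind, we mean an
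equivalent norm. Background on renorming and on Asplund spaces may be
found in \cite{dgz,motv:09}.

A weak rotundity property can sometimes be exchanged for a strong one
by renorming. The principal result of this type is the following.

\begin{thm}[Molt\'o, Orihuela, Troyanski and Valdivia \cite{motv:99}]
\label{wlur}
A Banach space with a weakly LUR norm admits an LUR norm.
\end{thm}

Rotundity in $X$ is closely related to smoothness in $X^*$. A norm is
\emph{G\^ateaux smooth} if it is G\^ateaux differentiable away from the
origin. By \v{S}mulyan's criterion \cite[Section I.1]{dgz}, the dual
norm on $X^*$ is G\^ateaux smooth if and only if each $\nu\in S_{X^*}$
takes the value $1$ at exactly one point of $B_{X^{**}}$. In this case,
weak$^*$ compactness shows that, for $x\in S_X$ and $\nu\in S_{X^*}$
with $\nu(x)=1$,
\begin{equation}\label{walur}
\norm{x_n}\to1\ \text{ and }\ \nu(x_n)\to1
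\quad\Longrightarrow\quad x_n\to x\text{ weakly}.
\end{equation}
Norms satisfying \eqref{walur} are called \emph{very rotund} or
\emph{weakly almost LUR}; see \cite{bhlt}. Every weakly LUR norm is
very rotund, and every very rotund norm is weakly MLUR.

Does a space with a G\^ateaux smooth dual norm admit an LUR norm? For
the circle of problems to which this one belongs, see
\cite[Chapter 6]{motv:09}, \cite{orihuela} and \cite{gmz}. Several
results point towards a positive answer. If the dual norm is Fr\'echet
smooth then $X$ is reflexive, and if it is uniformly G\^ateaux smooth
then Theorem \ref{wlur} applies. In both cases $X$ admits an LUR norm.
The same conclusion holds if the dual norm is LUR \cite{haydon:08}, or
if the convergence in \eqref{walur} is always in norm \cite{troyanski}.
Moreover, G\^ateaux smoothness alone gives one of the main topological
consequences of LUR renormability.

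\begin{thm}[Ribarska \cite{ribarska}, Kenderov and Moors \cite{km}]
\label{frag}
If $X^*$ has a G\^ateaux smooth norm, then the weak topology of $X$ is
$\sigma$-fragmented by the norm.
\end{thm}

We do not use Theorem \ref{frag}, but it explains why the usual sources
of counterexamples are of no help: neither $\ell_\infty$ nor the spaces
of continuous functions on trees that lack Kadec norms are
$\sigma$-fragmentable (see \cite{haydon:99}).

Our second question concerns MLUR norms. The spaces that admit them
were characterised in \cite{motv:01}. The space $\ell_\infty$ admits a
strictly convex norm but no weakly MLUR norm \cite{ab}, and the same is
true of its tree-complete subspaces containing $c_0$ \cite{mir}. These
examples do not separate weakly MLUR from MLUR renormability. For
trees, which are scattered and locally compact in their interval
topologies, there is no gap at all.

\begin{thm}[Haydon \cite{haydon:99}]
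If $\Upsilon$ is a tree and $C_0(\Upsilon)$ admits a strictly convex
norm, then it admits an MLUR norm.
\end{thm}

Haydon asked whether this extends to other spaces $C_0(L)$
\cite[Problem 11.4]{haydon:99}. In view of $\ell_\infty=C(\beta\nat)$,
the case at issue is that of scattered $L$.

We answer both questions in the negative. No additional axioms of set
theory are needed. Our main result is as follows.

\begin{thm}\label{main}
There is a Banach space $X$ of density $\cont$ whose dual norm is
G\^ateaux smooth, and which admits neither an MLUR norm nor a
Kadec--Klee norm. In particular, $X$ admits no LUR norm.
\end{thm}

By the remarks surrounding \eqref{walur}, it follows that Theorem
\ref{wlur} does not extend to very rotund norms, and that it has no
midpoint analogue.

\begin{cor}
There is a very rotund, and hence weakly MLUR, Banach space that admits
no MLUR norm.
\end{cor}

Haydon's problem is settled by a space that appears in the course of
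the construction.

\begin{thm}\label{scattered}
There is a scattered locally compact space $L$ such that $C_0(L)$
admits a strictly convex norm but no MLUR norm.
\end{thm}

The smooth norm in Theorem \ref{main} comes from a general sufficient
condition, which requires two definitions. Given a partially ordered
set $(\Gamma,\preccurlyeq)$, put
$U(y)=\{\gamma\in\Gamma:\gamma\preccurlyeq y\}$. We give $\Gamma$ the
topology generated by the sets $U(y)$ and their complements. This
topology is Hausdorff.

\begin{defn}\label{admissible}
We call $\Gamma$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] Each $U(y)$ is countable and compact.
\item[(b)] If $V$ is a neighbourhood of $w$, then $U(v)\subseteq V$ for
all $v\neq w$ in some neighbourhood of $w$.
\item[(c)] There are closed sets $R_k\subseteq\Gamma^2$, $k\geq1$, with
this property: whenever $\gamma\notin U(w)$, there is $k$ such that
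$(w,\gamma)\in R_k$, $(w,w)\notin R_k$ and
\[
\sup_{y\succcurlyeq w}\,|\{v\in U(y):(w,v)\in R_k\}|<\infty .
\]
\end{enumerate}
\end{defn}

By (a), an admissible set is locally compact and scattered, so
$C_0(\Gamma)^*=\ell_1(\Gamma)$ and
$C_0(\Gamma)^{**}=\ell_\infty(\Gamma)$.

\begin{defn}
A sequence $(w_n)$ of distinct points of $\Gamma$ is \emph{sparse} if,
for every $n$,
\[
\sup_{y\succcurlyeq w_n}|\{l:w_l\in U(y)\}|<\infty .
\]
A function $u\in\ell_\infty(\Gamma)$ is \emph{thin} if $u(w_n)\to0$ for
every sparse sequence $(w_n)$.
\end{defn}

\begin{thm}\label{sufficient}
Let $\Gamma$ be admissible, let $X$ be an Asplund space and let
$J:X\to C_0(\Gamma)$ be a bounded operator. If $J^{**}$ is injective
and its range consists of thin functions, then $X$ admits a norm whose
dual norm is G\^ateaux smooth.
\end{thm}

Theorem \ref{sufficient} is proved in Section \ref{smooth}. The norm is
a supremum of weighted sums of squares, in the manner of Day
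\cite{day}. As with the smooth norms of Talagrand \cite{talagrand} and
Haydon \cite{haydon:99}, the argument exploits the points at which a
supremum is attained.

In Section \ref{examples} we build an admissible set and prove Theorems
\ref{main} and \ref{scattered}. The obstruction to renorming is a
version of the bad points of \cite{haydon:99}. On trees, such points
are produced by a diagonal argument that goes back to Kurepa. Here we
diagonalise over mutually incomparable points, and use a weight on
pairs to limit the number that can lie below a common upper bound. To
keep the space locally compact we choose a fresh branch of a Cantor
scheme at each stage, a device familiar from van Douwen's technique
\cite{vd} and Shelah's Black Box. The Banach space is then obtained by
the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski
\cite{dfjp}.

Our argument controls only those faces of $B_{X^{**}}$ that are exposed
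by elements of $X^*$. It leaves open the following question, in which
the hypothesis is stronger.

\begin{prob}
If the norm of $X^{**}$ is strictly convex, does $X$ admit an LUR norm?
\end{prob}

\section{A sufficient condition for G\^ateaux smooth dual norms}
\label{smooth}

Throughout this section, $\Gamma$ is admissible and the sets $R_k$ are
as in Definition \ref{admissible}. Let
$\Gamma_\infty=\Gamma\cup\{\infty\}$ be the one-point compactification,
and set $u(\infty)=0$ for all $u\in\ell_\infty(\Gamma)$. Fix maps
$a_k:\Gamma\to\Gamma$ such that $U(w)=\{a_k(w):k\geq1\}$ for every $w$.

Let $S$ be the set of finite sequences of positive integers, including
the empty sequence. We write $|s|$ for the length of $s$, and
$s\sqsubseteq t$ if $t$ extends or equals $s$. For
$s=(k_1,\dots,k_n)$ put $c_s=\prod_{j=1}^n2^{-j-k_j}$. Then
$c_\varnothing=1$ and $\sum_kc_{s\cat k}=2^{-|s|-1}c_s$, whence
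\begin{equation}\label{weights}
\sum_{t\sqsupset s}c_t\leq2^{-|s|}c_s .
\end{equation}

\begin{defn}
A \emph{configuration} is a family $\pi$ of points
$w_s,v_{s,k}\in\Gamma_\infty$, where $s\in S$ and $k\geq1$, such that
\begin{enumerate}
\item[(i)] if $s\cat k\sqsubseteq t$ and $w_s,w_t\in\Gamma$, then
$(w_s,w_t)\in R_k$;
\item[(ii)] if $w_s\in\Gamma$, then $v_{s,k}\in\{w_s,a_k(w_s)\}$.
\end{enumerate}
The set of configurations is denoted by $\Pi$. For
$u\in\ell_\infty(\Gamma)$, we define
\[
Q_\pi(u)=\sum_sc_s\,u(w_s)^2+
\sum_{s,k}c_{s\cat k}\bigl(u(v_{s,k})-u(w_s)\bigr)^2,
\qquad p(u)=\sup_{\pi\in\Pi}Q_\pi(u)^{1/2}.
\]
We say that $\pi$ is \emph{optimal} for $u$ if $Q_\pi(u)=p(u)^2$.
\end{defn}

Given $\gamma\in\Gamma$, we obtain a configuration by taking
$w_\varnothing=v_{\varnothing,k}=\gamma$ for all $k$, and all other
points equal to $\infty$. Together with \eqref{weights}, this shows
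that $p$ is a norm and that
$\norm{u}_\infty\leq p(u)\leq\sqrt6\,\norm{u}_\infty$.

\begin{lem}\label{compact}
The set $\Pi$ is compact in the product topology.
\end{lem}

\begin{proof}
Condition (i) is closed because $R_k$ is closed in $\Gamma^2$. For
(ii), let a net $(w^i,v^i)$ converge to $(w,v)$, where $w^i,w\in\Gamma$
and $v^i\in\{w^i,a_k(w^i)\}$. If $w^i=w$ frequently, then
$v\in\{w,a_k(w)\}$. Otherwise $w^i\neq w$ eventually. Since
$v^i\in U(w^i)$, Definition \ref{admissible} (b) then gives $v=w$.
\end{proof}

A discontinuous function need not have an optimal configuration. The
next lemma shows that $p$ behaves like a strictly convex norm on the
thin functions that do have one.

\begin{lem}\label{segment}
Let $u,h\in\ell_\infty(\Gamma)$. Suppose that $p$ is constant on the
segment $[u-h,u+h]$, and that every function in this segment is thin
and has an optimal configuration. Then $h=0$.
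\end{lem}

\begin{proof}
Suppose that $h(\gamma)\neq0$. Replacing $u$ and $h$ by $u+\frac12h$
and $\frac12h$ if necessary, we may assume that $u(\gamma)\neq0$. If
$\pi$ is any optimal configuration for $u$, then
\[
2p(u)^2+2Q_\pi(h)=Q_\pi(u+h)+Q_\pi(u-h)\leq2p(u)^2,
\]
so $h$ vanishes at every point of $\pi$. Fix such a configuration
$\pi=(w_s,v_{s,k})$. If $w_s\in\Gamma$ then, by (ii), replacing
$v_{s,k}$ by $a_k(w_s)$ does not decrease $Q_\pi(u)$, and so gives
another optimal configuration. Hence $h$ vanishes on $U(w_s)$. In
particular,
\[
\gamma\notin U(w_s)\quad\text{whenever }w_s\in\Gamma .
\]

Define $s_0=\varnothing$ and $s_{n+1}=s_n\cat k_n$ as follows. If
$w_{s_n}\in\Gamma$, let $k_n$ be the index that Definition
\ref{admissible} (c) provides for $w=w_{s_n}$ and $\gamma$. Otherwise
let $k_n=1$.

Fix $n$ and write $s=s_n$. Modify $\pi$ by changing $w_s$ and all the
$v_{s,k}$ to $\gamma$, and by changing $w_t$ and $v_{t,k}$ to $\infty$
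for all $t\sqsupset s$. The result is a configuration, because
$(w_{s_j},\gamma)\in R_{k_j}$ whenever $j<n$ and $w_{s_j}\in\Gamma$.
The affected terms of $Q_\pi(u)$ now add up to $c_su(\gamma)^2$. Before
the change, their sum was at most
$c_su(w_s)^2+5\norm{u}_\infty^2\sum_{t\sqsupset s}c_t$. Since $\pi$ is
optimal, \eqref{weights} yields
\[
u(w_{s_n})^2\geq u(\gamma)^2-5\cdot2^{-n}\norm{u}_\infty^2 .
\]
Thus there is $n_0$ such that $w_{s_n}\in\Gamma$ and
$|u(w_{s_n})|\geq\frac12|u(\gamma)|$ for all $n\geq n_0$.

If $n_0\leq n<l$ then $(w_{s_n},w_{s_l})\in R_{k_n}$, by (i). As
$(w_{s_n},w_{s_n})\notin R_{k_n}$, the points $w_{s_n}$, $n\geq n_0$,
are distinct. The bound in Definition \ref{admissible} (c) shows that
they form a sparse sequence. This contradicts the thinness of $u$.
\end{proof}

\begin{cor}\label{convex}
The norm $p$ is strictly convex on $C_0(\Gamma)$.
\end{cor}

\begin{proof}
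A sparse sequence has only finitely many terms in each $U(y)$, so it
tends to $\infty$. Hence every $u\in C_0(\Gamma)$ is thin. For such
$u$, the function $\pi\mapsto Q_\pi(u)$ is continuous, so it attains
its supremum by Lemma \ref{compact}. Now apply Lemma \ref{segment}.
\end{proof}

To find optimal configurations for elements of a bidual, we use the
fact that the dual of an Asplund space has the Krein--Milman property:
each norm-closed bounded convex set is the norm-closed convex hull of
its extreme points. See \cite[Section I.5]{dgz} and
\cite[Chapter VII]{du}.

\begin{proof}[Proof of Theorem \ref{sufficient}]
Let $\delta_\gamma\in X^*$ be the functional $x\mapsto(Jx)(\gamma)$,
and put $\delta_\infty=0$. The map $\gamma\mapsto\delta_\gamma$ is
bounded and weak$^*$ continuous on $\Gamma_\infty$. We identify
$u\in X^{**}$ with the function $J^{**}u$, so that
$u(\gamma)=u(\delta_\gamma)$.

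Let $\Phi\subseteq X^*$ consist of all functionals
\[
\sum_s\lambda_s\sqrt{c_s}\,\delta_{w_s}+
\sum_{s,k}\lambda_{s,k}\sqrt{c_{s\cat k}}\,
(\delta_{v_{s,k}}-\delta_{w_s}),
\]
where $\pi=(w_s,v_{s,k})\in\Pi$ and
$\sum_s\lambda_s^2+\sum_{s,k}\lambda_{s,k}^2\leq1$. By the
Cauchy--Schwarz inequality, these series converge in norm, uniformly in
$\pi$ and $\lambda$. Therefore $(\Phi,w^*)$ is a continuous image of
$\Pi\times(B_{\ell_2},w)$, and so is compact. Moreover, for
$u\in X^{**}$ and fixed $\pi$, the largest value of $u$ on the
functionals above is $Q_\pi(u)^{1/2}$.

Let $D$ be the weak$^*$ closed convex hull of $\Phi$. By Milman's
theorem, the extreme points of $D$ belong to $\Phi$. The Krein--Milman
property now has two consequences for $u\in X^{**}$. First,
$\sup_Du=\sup_\Phi u=p(u)$. Second, if $u$ attains its supremum on $D$,
then the face on which it does so contains an extreme point of $D$. In
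that case $u$ attains its supremum on $\Phi$, and so has an optimal
configuration.

Give $X$ the equivalent norm $(\norm{x}^2+p(x)^2)^{1/2}$. The set
\[
B=\{a\nu_0+b\nu_1:\nu_0\in B_{X^*},\ \nu_1\in D,\ a,b\geq0,\
a^2+b^2\leq1\}
\]
is convex and weak$^*$ compact, and
$\sup_Bu=(\norm{u}^2+p(u)^2)^{1/2}$ for all $u\in X^{**}$. It follows
that $B$ is the new dual ball, and that the new bidual norm is given by
this formula.

Let $\nu=a\nu_0+b\nu_1\in B$ have new norm $1$, and let $F$ be the
convex set of all $u$ in the new bidual ball with $u(\nu)=1$. For
$u\in F$ we have
\[
1=a\,u(\nu_0)+b\,u(\nu_1)\leq a\norm{u}+b\,p(u)\leq1 .
\]
Equality forces $p(u)=b$. As $u\neq0$, we have $b>0$, and so
$u(\nu_1)=p(u)$. Thus $p$ is constant on $F$, and every element of $F$
is thin and has an optimal configuration. By Lemma \ref{segment} and
the injectivity of $J^{**}$, the set $F$ is a singleton. Hence the new
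dual norm is G\^ateaux smooth.
\end{proof}

\section{Examples}
\label{examples}

We begin by constructing the admissible set on which both examples are
based. Its points are the ordinals $\alpha<\cont$, together with the
triples $(\alpha,m,i)$, where $\alpha<\cont$, $m\geq1$ and
$1\leq i\leq2m$. Call this set $\Gamma$, and let $\alpha^+$ be the set
of triples with first entry $\alpha$. We say that $\alpha$ and the
members of $\alpha^+$ have \emph{level} $\alpha$. For sets of ordinals,
$A<B$ means that every element of $A$ is less than every element of
$B$. We shall often use the fact that countable subsets of $\cont$ are
bounded.

By recursion on $\alpha<\cont$, we define a countable set
$U(\alpha)\subseteq\Gamma$, a real number $\rho(\alpha)$, and weights
$\varphi(\xi,\alpha)\geq0$ for $\xi<\alpha$, such that
\begin{equation}\label{column}
\sum_{\xi<\alpha}\varphi(\xi,\alpha)\leq1 .
\end{equation}
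For $b=(\alpha,m,i)$ we then put
\[
U(b)=U(\alpha)\cup\{b\}\qquad\text{and}\qquad
\rho(b)=\rho(\alpha)+2^{-m}.
\]
Let $\Lambda(\alpha)$ be the set of levels of the points of
$U(\alpha)$. We require that either $U(\alpha)=\{\alpha\}$, or
\[
U(\alpha)=\{\alpha\}\cup\bigcup_{n\geq0}U(b_n)
\]
for some sequence of points $b_n\in\alpha_n^+$, called the
\emph{ladder} of $\alpha$. In the second case, we also require the
following.
\begin{enumerate}
\item[(L1)] $\Lambda(\alpha_0)<\Lambda(\alpha_1)<\dots<\{\alpha\}$.
\item[(L2)] If $\beta<\alpha$, then $\Lambda(\beta)$ meets only
finitely many of the sets $\Lambda(\alpha_n)$.
\item[(L3)] For each $\xi\in\Lambda(\alpha)$, the weights
$\varphi(\xi,\zeta)$ with $\xi<\zeta\in\Lambda(\alpha)$ are strictly
positive, and their sum is less than $1$.
\item[(L4)] The sum of $\varphi(\xi,\zeta)$ over all
$\xi\in\Lambda(\alpha_l)$, $\zeta\in\Lambda(\alpha_n)$ and $l<n$ is
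finite.
\item[(L5)] For $\xi$, $\zeta$, $l$ and $n$ as in (L4), we have
$\rho(\alpha)\geq\max\{\rho(b_l),\rho(b_n)\}+\varphi(\xi,\zeta)$.
\end{enumerate}
The choices made in the recursion are governed by the next definition.

\begin{defn}
A \emph{request} is a function $e$ from a countable subset of $\cont$
to $[0,\infty)$. It lies \emph{above} $\theta$ if
$\dom e\subseteq[\theta,\cont)$. An ordinal $\alpha$ \emph{obeys} $e$
if $\dom e<\Lambda(\alpha)$ and, for each $\xi\in\dom e$,
\[
\sum_{\zeta\in\Lambda(\alpha)}\varphi(\xi,\zeta)\leq e(\xi),
\]
with every term of the sum strictly positive if $e(\xi)>0$.
\end{defn}

An ordinal that obeys $e$ obeys every restriction of $e$. A \emph{task}
is either a pair $(r,e)$ or a triple $(r,e,(b_s)_{s\in2^{<\omega}})$,
where $r\in\real$, $e$ is a request and $b_s\in\Gamma\setminus\cont$.
There are $\cont$ tasks. List them as $(\tau_\alpha)_{\alpha<\cont}$,
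so that each appears cofinally often.

At stage $\alpha$, we try to make our choices, subject to all the
requirements above, in such a way that $\rho(\alpha)=r$ and $\alpha$
obeys $e$, where $r$ and $e$ are taken from $\tau_\alpha$. If
$\tau_\alpha$ is a pair, we ask in addition that
$U(\alpha)=\{\alpha\}$. If it is a triple, we ask that $\alpha$ have
ladder $(b_{z|n})_{n\geq0}$ for some $z\in2^\omega$. When such choices
exist, we make them and say that the task is \emph{carried out}.
Otherwise we put $U(\alpha)=\{\alpha\}$, $\rho(\alpha)=0$ and
$\varphi(\cdot,\alpha)=0$. This completes the construction.

\begin{lem}\label{order}
Write $\gamma\preccurlyeq y$ if $\gamma\in U(y)$, and let
$y,y'\in\Gamma$.
\begin{enumerate}
\item The relation $\preccurlyeq$ is a well-founded partial order, and
$\rho$ is strictly increasing.
\item The set $U(y)\cap\alpha^+$ is a singleton if $\alpha\prec y$, and
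is empty otherwise.
\item The set $U(y)\cap U(y')$ is a finite, possibly empty, union of
sets of the form $U(v)$.
\item There are only finitely many $\alpha$ such that $U(y)$ and
$U(y')$ both meet $\alpha^+$, but in different points.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on the level of $y$, if $\gamma\in U(y)\setminus\{y\}$
then $U(\gamma)\subseteq U(y)$ and, using (L3) and (L5),
$\rho(\gamma)<\rho(y)$. Moreover, either $\gamma$ has lower level than
$y$, or $\gamma$ is an ordinal and $y\in\gamma^+$. This gives (1). Part
(2) also follows by induction, since ladders consist of triples and the
sets in (L1) are disjoint.

We prove (3) by induction on the larger of the two levels, say the
level $\alpha$ of $y$. If $y'$ also has level $\alpha$, the
intersection is $U(y)$ or $U(\alpha)$. If $y'$ has lower level and
$\alpha$ has no ladder, it is empty. In the remaining case it is the
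union of the sets $U(b_n)\cap U(y')$, where $(b_n)$ is the ladder of
$\alpha$. By (L2), only finitely many of these are non-empty, and the
inductive hypothesis applies to each.

For (4), write $U(y)\cap U(y')=U(v_1)\cup\dots\cup U(v_n)$. If $\alpha$
is as stated then, by (2), this set contains $\alpha$ but misses
$\alpha^+$. By (2) again, $\alpha$ is one of the $v_j$.
\end{proof}

\begin{lem}\label{isadmissible}
The set $\Gamma$ is admissible.
\end{lem}

\begin{proof}
Triples, and ordinals without ladders, are isolated. Let $\alpha$ have
ladder $(b_n)$. If $\alpha\notin U(y)$ then, by Lemma \ref{order} (3),
$U(y)$ meets only finitely many of the $U(b_n)$. If $\alpha\in U(y)$,
then $U(y)$ contains all of them. Therefore each neighbourhood of
$\alpha$ contains all but finitely many of the clopen sets $U(b_n)$.
This gives (b), and (a) follows by induction.

We turn to (c). Given $\varepsilon>0$, say that two points are
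\emph{$\varepsilon$-linked} if they have the same level, or have levels
$\xi<\zeta$ with $\varphi(\xi,\zeta)\geq\varepsilon$. Let
$H_\varepsilon(y)$ be the set of $\varepsilon$-linked pairs in
$U(y)^2$. We show by induction that this set is compact. Note that
$U(y)$ has at most two points of each level. If $b\in\alpha^+$, then
$H_\varepsilon(b)\setminus H_\varepsilon(\alpha)$ is finite by
\eqref{column}. If $\alpha$ has ladder $(b_n)$ then, by \eqref{column}
and (L4), $H_\varepsilon(\alpha)$ is the union of a finite set and
\[
\{(\alpha,\alpha)\}\cup\bigcup_nH_\varepsilon(b_n).
\]
The latter set is compact, because each neighbourhood of
$(\alpha,\alpha)$ contains all but finitely many of the
$H_\varepsilon(b_n)$.

Consequently, for rational numbers $\varepsilon>0$ and $q$, the set
\[
R(\varepsilon,q)=\Gamma^2\setminus\Bigl(
\bigcup_{y\in\Gamma}\bigl(U(y)^2\setminus H_\varepsilon(y)\bigr)
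\cup\bigcup_{\rho(y)<q}U(y)^2\Bigr)
\]
is closed. These sets will be our $R_k$. If $w,v\in U(y)$ and
$(w,v)\in R(\varepsilon,q)$, then $v$ is $\varepsilon$-linked to $w$.
For fixed $w$ and $y$, such points $v$ occupy at most $1/\varepsilon$
levels below that of $w$, by \eqref{column}, and at most
$1/\varepsilon$ levels above it, by (L3). So there are at most
$2+4/\varepsilon$ of them. Also, $(w,w)\notin R(\varepsilon,q)$ if
$q>\rho(w)$.

Given $\gamma\notin U(w)$, it remains to find $\varepsilon$ and
$q>\rho(w)$ such that $(w,\gamma)\in R(\varepsilon,q)$. If $w$ and
$\gamma$ have no common upper bound, any choice will do. Otherwise they
are $\varepsilon$-linked for some rational $\varepsilon>0$, by (L3),
and we need only show that
\[
\inf\{\rho(y):w,\gamma\in U(y)\}>\rho(w).
\]
If $w\prec\gamma$, the infimum is $\rho(\gamma)$. Suppose that $w$ and
$\gamma$ are incomparable. By Lemma \ref{order} (1), it is enough to
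consider minimal common upper bounds $y$. Such a point is an ordinal
with a ladder $(b_n)$, and $w\in U(b_l)$ and $\gamma\in U(b_n)$ for
some $l\neq n$. By (L5),
$\rho(y)\geq\rho(b_l)+\varepsilon\geq\rho(w)+\varepsilon$.
\end{proof}

So far we have not used the tasks. Call $C\subseteq\cont$ \emph{large}
if there is $\theta<\cont$ such that every request above $\theta$ is
obeyed by some member of $C$. Otherwise, call $C$ \emph{small}. Subsets
of small sets are small.

\begin{lem}\label{large}\leavevmode
\begin{enumerate}
\item For every $r\in\real$, the set $\{\alpha:\rho(\alpha)=r\}$ is
large.
\item A countable union of small sets is small.
\item Let $C$ be large, and let $F(\alpha)\subseteq\cont$ be finite for
each $\alpha\in C$. There is $\theta$ such that every request $e$ above
$\theta$ is obeyed by some $\alpha\in C$ with
$F(\alpha)\cap\dom e=\varnothing$.
\end{enumerate}
\end{lem}

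\begin{proof}
For (1), observe that a task $(r,e)$ can be carried out at any stage
$\alpha$ with $\dom e<\{\alpha\}$. Indeed, as $\dom e$ is countable, we
can satisfy \eqref{column} with $0<\varphi(\xi,\alpha)\leq e(\xi)$
whenever $e(\xi)>0$, and $\varphi(\xi,\alpha)=0$ for all other $\xi$.

For (2), let $C_0,C_1,\dots$ be small and let $\theta<\cont$. Choose
requests $e_n$ above $\theta$ with pairwise disjoint domains, such that
no member of $C_n$ obeys $e_n$. Then no member of $\bigcup_nC_n$ obeys
$\bigcup_ne_n$.

Suppose that (3) fails, and let $\theta$ witness that $C$ is large. We
can choose requests $e_n$ above $\theta$ with pairwise disjoint
domains, such that $F(\alpha)$ meets $\dom e_n$ whenever $\alpha\in C$
obeys $e_n$. Some $\alpha\in C$ obeys $\bigcup_ne_n$, and then
$F(\alpha)$ is infinite, which is a contradiction.
\end{proof}

Let $f_y$ denote the indicator function of $U(y)$. The next proposition
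supplies our bad points.

\begin{prop}\label{bad}
Let $\mu$ be a real-valued function on $\{f_y:y\in\Gamma\}$ that is
lower semicontinuous for the topology of pointwise convergence on
$\Gamma$. Then there is $\alpha<\cont$ such that
\[
\liminf_{m\to\infty}\ \max_{1\leq i\leq2m}\mu(f_{(\alpha,m,i)})
\leq\mu(f_\alpha).
\]
\end{prop}

\begin{proof}
Suppose not. Then we can partition $\cont$ into sets $C_k$,
$k\in\nat$, and find rationals $q_k$ and integers $m_k$, such that
\begin{equation}\label{gap}
\mu(f_\alpha)<q_k<\max_i\mu(f_{(\alpha,m,i)})
\qquad\text{for all }\alpha\in C_k\text{ and }m\geq m_k .
\end{equation}
Let $r_k\in[-\infty,\infty]$ be the infimum of those $q$ for which
$\{\alpha\in C_k:\rho(\alpha)<q\}$ is large. Choose a real number $r$
different from every $r_k$, and put $I=\{k:r_k<r\}$. By Lemma
\ref{large} (2), the set
\[
Z=\bigcup_{k\notin I}\{\alpha\in C_k:\rho(\alpha)=r\}
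\]
is small. By Lemma \ref{large} (1), it follows that $I$ is non-empty.
Write $I=\{k_n:n\geq0\}$, with repetitions allowed.

For $k\in I$, choose $m\geq m_k$ so large that, with
$\varepsilon_k=2^{-m}$, the set
\[
D_k=\{\alpha\in C_k:\rho(\alpha)<r-2\varepsilon_k\}
\]
is large. For each $\alpha\in D_k$, use \eqref{gap} to choose a triple
$b(\alpha)=(\alpha,m,i)$ with $\mu(f_{b(\alpha)})>q_k$. Then
\begin{equation}\label{room}
\rho(b(\alpha))<r-\varepsilon_k .
\end{equation}
By lower semicontinuity, there is a finite set
$F(\alpha)\subseteq\cont$ such that
\begin{equation}\label{nbhd}
\mu(f_y)>q_k\quad\text{if }f_y=f_{b(\alpha)}
\text{ at all points with level in }F(\alpha).
\end{equation}
Take $\theta$ as in Lemma \ref{large} (3), for all the sets $D_k$ at
once. Since $Z$ is small, there is a request $e$ above $\theta$ that no
member of $Z$ obeys. By extending $e$, we may assume that
$\theta\in\dom e$.

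Next we build a Cantor scheme. Enumerate $2^{<\omega}$ in order type
$\omega$, with shorter sequences first. Following this order, we choose
ordinals $\alpha_s\in D_{k_{|s|}}$ with
$\dom e<\Lambda(\alpha_s)$. We abbreviate $\Lambda(\alpha_s)$,
$F(\alpha_s)$ and $b(\alpha_s)$ to $\Lambda_s$, $F_s$ and $b_s$. The
sets $\Lambda_s$ will be pairwise disjoint, and for $\xi\in\Lambda_s$
we put
\[
\sigma(\xi)=1-\sum_{\xi<\zeta\in\Lambda_s}\varphi(\xi,\zeta),
\]
which is positive by (L3).

Suppose that we have reached $s$, and let $n=|s|$. Define a request
$e_s$ above $\theta$. Its domain is the union of $\dom e$ and the sets
$\Lambda_t\cup(F_t\cap[\theta,\cont))$, for all $t$ enumerated before
$s$. On $\dom e$, put $e_s=2^{-n-2}e$. On
$P_s=\bigcup_{t\sqsubset s}\Lambda_t$, let $e_s$ be strictly positive
and so small that
\begin{equation}\label{small}
\sum_{\xi\in P_s}e_s(\xi)\leq2^{-n}\qquad\text{and}\qquad
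e_s(\xi)\leq\min\{2^{-n-2}\sigma(\xi),
\varepsilon_{k_0},\dots,\varepsilon_{k_n}\}\quad(\xi\in P_s).
\end{equation}
On the rest of its domain, put $e_s=0$. Now choose
$\alpha_s\in D_{k_n}$ that obeys $e_s$ and satisfies
$F_s\cap\dom e_s=\varnothing$.

We record two properties of the scheme. Let $t$ be enumerated before
$s$. Then $\Lambda_t\cup F_t<\Lambda_s$ and
$F_s\cap\Lambda_t=\varnothing$. Therefore
\begin{equation}\label{free}
F_s\cap\Lambda_t=\varnothing\qquad\text{for all }s\neq t .
\end{equation}
If, in addition, $t$ is not an initial segment of $s$, then $e_s$
vanishes on $\Lambda_t$, so $\varphi$ vanishes on
$\Lambda_t\times\Lambda_s$. By (L3), no set $\Lambda(\beta)$ meets both
$\Lambda_t$ and $\Lambda_s$. Thus, for each $\beta$, there is at most
one $z\in2^\omega$ such that $\Lambda(\beta)$ meets infinitely many of
the sets $\Lambda_{z|n}$.

Take $\alpha$ greater than every element of
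$\bigcup_s(\Lambda_s\cup F_s)$, such that $\tau_\alpha=(r,e,(b_s))$. We
claim that this task can be carried out at stage $\alpha$. Since
$|\alpha|<\cont$, the previous paragraph gives $z\in2^\omega$ for which
the ladder $(b_{z|n})$ satisfies (L2). It clearly satisfies (L1). Put
$\rho(\alpha)=r$, and choose weights satisfying \eqref{column} and
\[
\begin{array}{ll}
0<\varphi(\xi,\alpha)\leq\frac12e(\xi)
 &\text{if }\xi\in\dom e\text{ and }e(\xi)>0,\\[2pt]
0<\varphi(\xi,\alpha)\leq\frac14\sigma(\xi)
 &\text{if }\xi\in\bigcup_n\Lambda_{z|n},\\[2pt]
\varphi(\xi,\alpha)=0&\text{otherwise.}
\end{array}
\]
If $\xi\in\Lambda_{z|l}$, then the weights in (L3) are strictly
positive and, by \eqref{small}, their sum is at most
\[
1-\sigma(\xi)+\sum_{n>l}2^{-n-2}\sigma(\xi)+\tfrac14\sigma(\xi)<1 .
\]
The sum in (L4) is at most $\sum_n2^{-n}$, and (L5) follows from
\eqref{room} and \eqref{small}. Finally, for $\xi\in\dom e$,
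\[
\sum_{\zeta\in\Lambda(\alpha)}\varphi(\xi,\zeta)\leq
\sum_{n\geq0}2^{-n-2}e(\xi)+\tfrac12e(\xi)=e(\xi),
\]
and every term on the left is positive if $e(\xi)>0$. This proves the
claim.

The task was therefore carried out, although possibly with other
choices. So $\rho(\alpha)=r$, $\alpha$ obeys $e$, and $\alpha$ has
ladder $(b_{z|n})$ for some $z\in2^\omega$. By the choice of $e$ we
have $\alpha\notin Z$, and hence $\alpha\in C_{k_n}$ for some $n$. Let
$s=z|n$. The functions $f_\alpha$ and $f_{b_s}$ differ only at points
whose levels belong to $\{\alpha\}\cup\bigcup_{l\neq n}\Lambda_{z|l}$.
By \eqref{free} and the choice of $\alpha$, this set misses $F_s$. Now
\eqref{nbhd} gives $\mu(f_\alpha)>q_{k_n}$, contrary to \eqref{gap}.
\end{proof}

We can now define the Banach spaces. Put $\epsilon_{m,i}=1$ for
$i\leq m$, and $\epsilon_{m,i}=-1$ for $m<i\leq2m$. Let $\delta_\gamma$
denote evaluation at $\gamma$, and for $f\in\ell_\infty(\Gamma)$ set
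\[
\eta_{\alpha,m}=\sum_{i=1}^{2m}\epsilon_{m,i}\,\delta_{(\alpha,m,i)},
\qquad
\norm{f}_E=\max\Bigl\{\norm{f}_\infty,\
\sup_{\alpha,m}|\eta_{\alpha,m}(f)|\Bigr\}.
\]
The functions with $\norm{f}_E<\infty$ form a Banach space, and
$\norm{f_y}_E=1$ by Lemma \ref{order} (2). Let $E$ be the closed linear
span of the $f_y$ in this space. Then $E\subseteq C_0(\Gamma)$. Define
\[
K=\{0\}\cup\{\pm\delta_\gamma:\gamma\in\Gamma\}\cup
\{\pm\eta_{\alpha,m}:\alpha<\cont,\ m\geq1\}\subseteq B_{E^*},
\]
with the weak$^*$ topology, and let $L=K\setminus\{0\}$.

\begin{lem}\label{spaceE}
The space $K$ is compact and scattered. Consequently, $E$ is isometric
to a subspace of $C_0(L)$, it is an Asplund space, and the functionals
$\delta_\gamma$ span a norm-dense subspace of $E^*$.
\end{lem}

\begin{proof}
The set $K_y=\{\kappa\in K:\kappa(f_y)\neq0\}$ is open in $K$. It
consists of the functionals $\pm\delta_\gamma$ with $\gamma\in U(y)$,
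which form a compact set, and the functionals $\pm\eta_{\alpha,m}$ for
which some $b=(\alpha,m,i)$ lies in $U(y)$. In particular, it is
countable. For such $b$, the functional
$\epsilon_{m,i}\eta_{\alpha,m}-\delta_b$ vanishes at $f_{y'}$ unless
$U(y')$ contains a member of $\alpha^+$ other than $b$. For fixed $y'$,
this happens for only finitely many $b\in U(y)$, by Lemma \ref{order}
(4). These functionals are uniformly bounded, so they tend weak$^*$ to
$0$ along the cofinite filter. Hence every weak$^*$ accumulation point
of $K_y$ has the form $\pm\delta_\gamma$ with $\gamma\in U(y)$, and
$K_y$ is compact.

A non-zero element of the weak$^*$ closure of $K$ is non-zero at some
$f_y$, and so lies in $\overline{K_y}=K_y$. Thus $K$ is compact. It is
scattered because $L$ is covered by countable compact open sets. The
set $K$ is $1$-norming for $E$, so evaluation embeds $E$ isometrically
in $C_0(L)$. The remaining assertions follow because $C_0(L)$ is an
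Asplund space with dual $\ell_1(L)$, and each member of $L$ is a finite
linear combination of the $\delta_\gamma$.
\end{proof}

Let $W$ be the absolutely convex hull of $\{f_y:y\in\Gamma\}$. For
$n\geq1$, let $\norm{\cdot}_n$ be the Minkowski functional of
$2^nW+2^{-n}B_E$, which is an equivalent norm on $E$. Define
\[
\norm{x}_X=\Bigl(\sum_{n\geq1}\norm{x}_n^2\Bigr)^{1/2}
\qquad\text{and}\qquad X=\{x\in E:\norm{x}_X<\infty\}.
\]
According to \cite[Lemma 1]{dfjp}, $X$ is a Banach space,
$W\subseteq B_X$, the inclusion $j:X\to E$ is bounded, and $j^{**}$ is
injective. Hence $j^*$ has dense range, and the $\delta_\gamma$ span a
norm-dense subspace of $X^*$. Being isometric to a subspace of the
$\ell_2$-sum of the Asplund spaces $(E,\norm{\cdot}_n)$, the space $X$
is Asplund.

\begin{prop}\label{norenorm}
Neither $E$ nor $X$ admits an MLUR norm or a Kadec--Klee norm.
\end{prop}

\begin{proof}
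Let $\norm{\cdot}$ be an equivalent norm on one of these spaces. The
$f_y$ form a bounded set, and the span of the $\delta_\gamma$ is dense
in the dual. So the weak and pointwise topologies agree on this set,
and Proposition \ref{bad} applies to $\mu=\norm{\cdot}$. We obtain
$\alpha$ and an infinite set $M\subseteq\nat$ such that
\begin{equation}\label{flat}
\limsup_{m\in M}\ \max_i\norm{f_{(\alpha,m,i)}}\leq\norm{f_\alpha}.
\end{equation}
All limits below are taken along $M$.

The difference $f_{(\alpha,m,i)}-f_\alpha$ is the indicator function of
the point $(\alpha,m,i)$. Therefore $f_{(\alpha,m,1)}\to f_\alpha$
weakly, but not in norm. By \eqref{flat} and weak lower semicontinuity,
$\norm{f_{(\alpha,m,1)}}\to\norm{f_\alpha}$. Thus the norm is not
Kadec--Klee.

Now put
\[
x_m=\frac1m\sum_{i=1}^mf_{(\alpha,m,i)},\qquad
x_m'=\frac1m\sum_{i=m+1}^{2m}f_{(\alpha,m,i)},
\]
and let $z_m=\frac12(x_m+x_m')-f_\alpha$ and $d_m=\frac12(x_m-x_m')$.
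The function $z_m$ equals $1/(2m)$ at the points $(\alpha,m,i)$ and
vanishes elsewhere. It is annihilated by all the functionals
$\eta_{\beta,l}$, so $\norm{z_m}_E=1/(2m)$. As $z_m\in2W$, we also have
\[
\norm{z_m}_n\leq\min\{2^{1-n},2^n/(2m)\},
\]
and therefore $\norm{z_m}_X\to0$. In either case $\norm{z_m}\to0$.
Since $f_\alpha+d_m=x_m-z_m$ and $f_\alpha-d_m=x_m'-z_m$, it follows
from \eqref{flat} that
$\limsup\norm{f_\alpha\pm d_m}\leq\norm{f_\alpha}$. By the triangle
inequality, both norms converge to $\norm{f_\alpha}$. However,
$\norm{d_m}_E\geq\eta_{\alpha,m}(d_m)=1$, so $d_m$ does not tend to $0$
in $E$ or in $X$. Thus the norm is not MLUR.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The density of $X$ is at most that of $X^*$, which is at most $\cont$.
It equals $\cont$ because the $f_y$ are uniformly separated. By
Proposition \ref{norenorm}, it remains to renorm $X$ so that the dual
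norm is G\^ateaux smooth. We apply Theorem \ref{sufficient} to the
inclusion $J:X\to C_0(\Gamma)$. We know that $\Gamma$ is admissible and
$X$ is Asplund. Since $J^*$ has dense range, $J^{**}$ is injective. We
must check that its range consists of thin functions.

Let $\mathscr{A}$ be the closure of $\{U(y):y\in\Gamma\}$ in the
compact space $\{0,1\}^\Gamma$ of subsets of $\Gamma$. Each finite
subset of a member of $\mathscr{A}$ is contained in some $U(y)$. It
follows that a set $A\in\mathscr{A}$ contains only finitely many terms
of any sparse sequence $(w_n)$. Indeed, if $w_n\in A$, the number of
terms in $A$ is at most
$\sup_{y\succcurlyeq w_n}|\{l:w_l\in U(y)\}|$.

Let $G$ be the set of functions
$\gamma\mapsto\lambda\{A\in\mathscr{A}:\gamma\in A\}$, where $\lambda$
ranges over the unit ball of $C(\mathscr{A})^*$. By dominated
convergence, every member of $G$ is thin. The set $G$ is absolutely
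convex and pointwise compact, and it contains $W$. Therefore, for every
$n$, the pointwise compact set
\[
2^nG+2^{-n}B_{\ell_\infty(\Gamma)}
\]
contains $J(B_X)$. By Goldstine's theorem, it also contains
$J^{**}(B_{X^{**}})$. Thus every element of the range of $J^{**}$ is a
uniform limit of thin functions, and so is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scattered}]
By Lemma \ref{spaceE} and Proposition \ref{norenorm}, the space $L$ is
scattered and locally compact, and $C_0(L)$ admits no MLUR norm. Regard
$g\in C_0(L)$ as a continuous function on $K$ vanishing at $0$. Define
$g^+,g^-\in C_0(\Gamma)$ by $g^\pm(\gamma)=g(\pm\delta_\gamma)$. For
$(\alpha,m,\epsilon)\in\Delta=\cont\times\{1,2,\dots\}\times\{-1,1\}$,
put
\[
(Tg)(\alpha,m,\epsilon)=\frac1m\Bigl(g(\epsilon\eta_{\alpha,m})-
\sum_{i=1}^{2m}g(\epsilon\,\epsilon_{m,i}\,\delta_{(\alpha,m,i)})\Bigr).
\]
Then $T:C_0(L)\to\ell_\infty(\Delta)$ has norm at most $3$.

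We claim that $T$ takes values in $c_0(\Delta)$. By the
Stone--Weierstrass theorem, it is enough to consider products
$g(\kappa)=\kappa(f_{y_1})\cdots\kappa(f_{y_n})$, where $n\geq1$. Fix
$(\alpha,m,\epsilon)$. If some $U(y_j)$ contains none of the points
$(\alpha,m,i)$, then every term in the formula above is zero. If all
the $U(y_j)$ contain the same point $(\alpha,m,i)$, then
$g(\epsilon\eta_{\alpha,m})$ and the sum are both equal to
$(\epsilon\,\epsilon_{m,i})^n$. By Lemma \ref{order} (4), the remaining
case occurs for only finitely many $\alpha$, and by Lemma \ref{order}
(2), for only one $m$ in each instance. Hence $Tg$ has finite support,
and the claim follows.

The bounded operator $g\mapsto(g^+,g^-,Tg)$ is injective. The norm $p$
is strictly convex on $C_0(\Gamma)$ by Corollary \ref{convex}, and
$c_0(\Delta)$ admits a strictly convex norm $\norm{\cdot}_D$ by
\cite[Theorem 10]{day}. Therefore
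\[
\bigl(\norm{g}_\infty^2+p(g^+)^2+p(g^-)^2+\norm{Tg}_D^2\bigr)^{1/2}
\]
defines an equivalent strictly convex norm on $C_0(L)$.
\end{proof}

\end{document}
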